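# Burnside groups act on a cube: a one-edge proof of Osajda's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osajda proved that if the free Burnside group $B(m,n)$ is infinite and $k\ge2$, then $B(m,kn)$ acts without fixed points on a CAT(0) cube complex, and so does not have property (T). We give a short direct proof. Take $k$ copies of the Cayley graph of $B(m,n)$ and reconnect the copies of one edge cyclically. The group $B(m,kn)$ permutes the vertices transitively, and the required action is by permutation of the coordinates of an infinite cube.

## 1. The theorem and earlier proofs

Let $F$ be the free group on $a_1,\dots,a_m$. The free Burnside group $B(m,n)$ is the quotient of $F$ by the subgroup generated by all $n$-th powers.

**Theorem 1** (Osajda [O, Theorem 1]). *If $B(m,n)$ is infinite, then for every integer $k\ge 2$ the group $B(m,kn)$ acts without a global fixed point on a CAT(0) cube complex, and does not have Kazhdan's property (T).*

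I know of two earlier approaches.

*Homology covers.* Osajda passes to the mod $k$ homology cover of the Cayley graph of $B(m,n)$, which has infinitely many sheets. He lifts automorphisms to it and uses Sabidussi's theorem to identify it as a Cayley graph of a quotient of $B(m,kn)$. He then uses the wall structure on such covers, due to Wise and to Arzhantseva–Guentner–Špakula [AGS] for $k=2$ (see Khukhro [K] for general $k$). He observes that orbits are unbounded in the wall pseudometric. Finally he applies the cubulation theorem of Nica [Ni] and Chatterji–Niblo [CN].

*Wreath products.* In the appendix to [O], Pichot notes that $(\mathbb Z/k)\wr B(m,n)$ is a quotient of $B(m+1,kn)$; compare Monod–Ozawa [MO]. This wreath product does not have property (T), by Cherix–Martin–Valette [CMV] or Neuhauser [Ne]. It also acts without fixed points on a CAT(0) cube complex (see Cornulier [C]). Leemann and Schneeberger [LS] give a simple proof of this last fact using the imprimitive permutation action of the wreath product. This route is short, but it costs a generator and does not prove Theorem 1. In particular it says nothing about $B(2,kn)$.

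**What is new.** The statements in this note are Osajda's, and the contribution is the proof. In the wreath product argument, the extra generator rotates one fibre of $B(m,n)\times\mathbb Z/k$. We instead absorb this rotation into $a_1$. We do not need to determine which subgroup of the wreath product results. All that matters is that it is still transitive, and a power of $a_1$ shows this at once.

This proves the full theorem without covering theory, homology, walls, a cubulation theorem, or any theorem about wreath products or ends. The cubical assertion is proved from the definitions. For the assertion about property (T) we use one textbook fact.

> **Delorme's theorem** [BHV, Theorem 2.12.4]. Every action of a discrete group with property (T) by affine isometries on a real Hilbert space has a fixed point.

## 2. Proof of Theorem 1

Put $G=B(m,n)$, and write $\bar w\in G$ for the image of $w\in F$. Let $F$ act on the set $\Omega=G\times\mathbb Z/k$ through the permutations

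$$
a_i(g,j)=
\begin{cases}
(\bar a_i g,\ j+1)&\text{if } i=1 \text{ and } g=1,\\
(\bar a_i g,\ j)&\text{otherwise.}
\end{cases}
\tag{1}
$$

Every $w\in F$ then acts in the form

$$
w(g,j)=(\bar w g,\ j+c_w(g)),\qquad c_w\colon G\to\mathbb Z/k\ \text{ finitely supported},
\tag{2}
$$

because the generators do, and this form is preserved by products and inverses.

**Step 1: the action factors through $B(m,kn)$.** For $w\in F$ we have $\bar w^{\,n}=1$, so $w^n(g,j)=(g,\,j+c_{w^n}(g))$. Hence $w^{kn}$ acts trivially.

**Step 2: the action is transitive.** Let $d$ be the order of $\bar a_1$, which is finite. Among $1,\bar a_1,\dots,\bar a_1^{\,d-1}$, only the first is the identity. So (1) gives

$$
a_1^d(1,j)=(1,j+1).
$$

The fibre $\{1\}\times\mathbb Z/k$ therefore lies in one orbit. By (2), each $w$ maps this fibre onto $\{\bar w\}\times\mathbb Z/k$, so that orbit is all of $\Omega$.

**Step 3: the cube.** Let $u\colon\Omega\to\{0,1\}$ be the indicator function of $G\times\{0\}$. Let $H=u+\ell^2(\Omega;\mathbb R)$, an affine Hilbert space of functions on $\Omega$, and let

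$$
X=\{\,x\colon\Omega\to[0,1]\ :\ x=u\text{ outside a finite set}\,\}\subset H .
$$

The set $X$ is a cube complex. A cube is obtained by letting finitely many coordinates range over $[0,1]$ and fixing each of the others at $0$ or $1$, almost all in agreement with $u$. Any two points of $X$ lie in a common cube, so the path metric of $X$ equals the metric induced from $H$. Thus $X$ is isometric to a convex subset of a Hilbert space. All its triangles are Euclidean, so it is CAT(0).

Let $B(m,kn)$ act on functions by $(wx)(\omega)=x(w^{-1}\omega)$. By (2), each $w$ changes the second coordinate of only finitely many points of $\Omega$, so $wu=u$ outside a finite set. Hence $B(m,kn)$ acts on $X$ by cubical automorphisms and on $H$ by affine isometries.

**Step 4: there is no fixed point.** By Step 2, a fixed function is constant. Since $G$ is infinite and $k\ge2$, the function $u$ takes each of the values $0$ and $1$ infinitely often. So $H$ contains no constant function, and there is no fixed point in $H$ or in its subset $X$. By Delorme's theorem, $B(m,kn)$ does not have property (T). $\qquad\blacksquare$

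## 3. Complements

Nothing in this section is needed for Theorem 1. We show that the same construction gives the other results stated in [O].

### Unbounded orbits

The action on $X$ has unbounded orbits, and this can be seen explicitly. Let $C=\langle\bar a_1\rangle$, a group of order $d$. By (1), the element $a_1^d$ adds $1$ to the second coordinate over each point of $C$, and fixes all other points of $\Omega$. By (2), its conjugate $wa_1^dw^{-1}$ does the same over the coset $\bar wC$.

There are infinitely many such cosets. If $z_N$ is a product of $N$ conjugates corresponding to distinct cosets, then $z_N$ rotates exactly $dN$ fibres by one step. Hence

$$
\|z_Nu-u\|^2=2dN .
$$

### Arbitrary infinite groups

Now let $G=F/R$ for any normal subgroup $R$ of $F$. Let $\Gamma$ be its Cayley graph, with one edge from $g$ to $g\bar a_i$ for each $g$ and $i$. As in [O], involutions give double edges. Fix $k\geq 2$, and let $K=[R,R]R^k$ be the subgroup generated by the commutators and $k$-th powers of elements of $R$. It is characteristic in $R$, hence normal in $F$.

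**Theorem 2** (Osajda [O, Theorem 2]). *The mod $k$ homology cover of $\Gamma$ is a Cayley graph of $F/K$. If $G$ is infinite, then $F/K$ acts with unbounded orbits on a CAT(0) cube complex.*

*Proof.* For any normal subgroup $N$ of $F$, the Cayley graph of $F/N$ is the cover of the $m$-petalled rose corresponding to $N$. So $\pi_1(\Gamma)=R$. By definition, the homology cover corresponds to the kernel of $R\to H_1(\Gamma;\mathbb Z/k)$, which is $K$. This proves the first assertion.

Suppose that $G$ is infinite. If $R=1$, then $F/K=F$ acts with unbounded orbits on its Cayley tree.

Otherwise let $r=b_\ell\cdots b_1$ be a shortest nontrivial reduced word in $R$. After renumbering the basis and inverting a basis element if necessary, we may assume $b_1=a_1$. Define the action of $F$ on $\Omega=G\times\mathbb Z/k$ by (1). By (2), the elements of $R$ act by translations in each fibre. These commute and have order dividing $k$, so the action factors through $F/K$.

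We claim that $r(1,j)=(1,j+1)$. Put $g_0=1$ and $g_p=\bar b_p\cdots\bar b_1$. By minimality, $g_p\neq1$ for $0<p<\ell$. Apply the letters $b_1,\dots,b_\ell$ to $(1,j)$ in turn. The letter $b_p$ changes the second coordinate in just two cases:

- It adds $1$ if $b_p=a_1$ and $g_{p-1}=1$. This happens exactly for $p=1$.
- It subtracts $1$ if $b_p=a_1^{-1}$ and $g_p=1$. This would force $p=\ell$, and then $a_1ra_1^{-1}$ would be a shorter nontrivial element of $R$. So it never happens.

This proves the claim, and transitivity follows as in Step 2. Steps 3 and 4 apply unchanged. Thus $F/K$ acts on $X\subset H$ with no fixed point in $H$. A group of isometries of a Hilbert space with a bounded orbit fixes the circumcentre of that orbit [BHV, §2.2]. Hence all orbits are unbounded. $\qquad\blacksquare$

If $G=\langle a_1,\dots,a_m\mid r_1,r_2,\dots\rangle$ is infinite, then $\langle a_1,\dots,a_m\mid r_1^k,r_2^k,\dots\rangle$ maps onto $F/K$. So it too acts with unbounded orbits on a CAT(0) cube complex. This is [O, Corollary 1].

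### Origins of the ingredients

The Schreier graph of the action (1) consists of $k$ copies of the Cayley graph of $G$, with the copies of one edge reconnected cyclically. It is a $k$-sheeted cover lying below Osajda's homology cover. That a finite cover of a Schreier graph can have more ends than its base is familiar from groups acting on rooted trees; see the introduction of [MNZ].

Formula (2) is the imprimitive action of $(\mathbb Z/k)\wr G$ used in [LS]. Up to conventions, the homomorphism $F\to(\mathbb Z/k)\wr G$ defined by (1) is one coordinate of the Magnus homomorphism [M], reduced mod $k$. The passage from an almost invariant set to an action on an infinite cube, carried out in full in Step 3, is standard; see Sageev [S], Niblo–Roller [NR] and Cornulier [C].
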